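\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Lp}{\mathbb L}
\newcommand{\cE}{\mathcal E}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\fin}{\hfill$\square$\medskip}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{remark}[Theorem]{Remark}

\begin{document}

\title{The critical coupling exponent in the local limit theorem for functions of iid sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the local limit theorem of Gnedenko and Stone for partial sums of $\R^d$-valued functions of an iid sequence whose $\Lp^p$ coupling coefficients are $O(n^{-\gamma})$ with $\gamma>1+(d-2)/(2p)$. This exponent is optimal for every $d\ge2$ and every $p\ge2$. No spectral gap, mixing condition or density is assumed. The main tool is an occupation inequality for the sums over a sliding window. For one-sided sequences and $p\ge 2d$, we show that the exponent $\gamma>1/2$ of the central limit theorem already gives Gaussian asymptotics on boxes that grow arbitrarily slowly. For two-sided sequences this is false in every dimension $d\ge2$.
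\end{abstract}

\section{Introduction}

Consider independent and identically distributed (iid) random variables $(\varepsilon_i)_{i\in\Z}$, a measurable function $f$ with values in $\R^d$, and the stationary sequence
\begin{equation}\label{seq}
X_k=f\big((\varepsilon_{k+i})_{i\in\Z}\big),\qquad S_n=X_1+\cdots+X_n .
\end{equation}
We call the sequence \emph{one-sided} if $f$ depends only on the coordinates $i\le0$, or only on the coordinates $i\ge0$.

The dependence of such a sequence can be measured by coupling. Take an independent copy $(\varepsilon'_i)$ of $(\varepsilon_i)$. For a function $Y$ of $(\varepsilon_i)$ and a set $J\subset\Z$, let $Y^J$ be the variable obtained by substituting $\varepsilon_i'$ for $\varepsilon_i$ at every $i\in J$. The physical dependence measure of Wu \cite{Wu} is $\|X_n-X_n^{\{0\}}\|_p$. Cuny, Dedecker and Merlev\`ede \cite{CDM} resample all the distant coordinates at once. We use their coefficient, in the two-sided form
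\[
\tilde\delta_p(n)=\big\|X_0-X_0^{\{i\,:\,|i|\ge n\}}\big\|_p ,\qquad n\ge1 .
\]

One would like to know down to which scale $S_n$ is Gaussian, and how much decay is needed at each scale. At the scale $\sqrt n$ it is enough that $\tilde\delta_2(n)=O(n^{-\gamma})$ with $\gamma>1/2$. At the scale $n^{1/p}$, the strong approximation of Koml\'os, Major and Tusn\'ady \cite{KMT} was extended to one-sided sequences by Berkes, Liu and Wu \cite{BLW} with the first coupling, and in \cite{CDM} with the second. Li and Wu \cite{LW} have now found the critical exponent for this approximation in terms of the first coupling. It is the same in all dimensions, and for one-sided and two-sided sequences. Jirak \cite{J16,J26} has found the critical exponent for the Berry--Esseen theorem, and Edgeworth expansions are studied in \cite{JWZ}.

At the scale $1$ the question is that of the local limit theorem, due to Gnedenko \cite{Gn} and Stone \cite{St} for iid vectors. It concerns events of probability $n^{-d/2}$ and does not follow from a strong approximation. Under dependence it is usually obtained from spectral properties of transfer operators \cite{GH,AD,Go,HP,DH}, or from an ellipticity or $\psi$-mixing condition on a Markov chain \cite{DS,MPP}. There are also results for linear processes \cite{MPP} and for numbers of multiple recurrences \cite{Ha}, and expansions under exponential decay and a conditional Cram\'er condition \cite{GoHi}. To our knowledge, no multidimensional local limit theorem was available for general sequences \eqref{seq} with polynomially decaying coefficients.

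In this paper we prove such a theorem and we find its critical exponent. For $d\ge2$ and $p\ge2$, set
\begin{equation}\label{crit}
\gamma_c(p,d)=1+\frac{d-2}{2p}\,.
\end{equation}
If $\tilde\delta_p(n)=O(n^{-\gamma})$ with $\gamma>\gamma_c(p,d)$ and the limiting covariance is invertible, then the local limit theorem holds (Theorem \ref{T1}). For each $\gamma<\gamma_c(p,d)$, even the bound $\P(|S_n-x|\le1)=O(n^{-d/2})$ can fail (Theorem \ref{T2}). With second moments only, the critical exponent is thus $(d+2)/4$. Both couplings enter the result. That of \cite{CDM} gives the condition, and that of \cite{Wu} identifies the group along which the sums spread.

The counterexample is an iid Gaussian sequence plus a coboundary, so its partial sums stay within $O_{\P}(1)$ of a Brownian motion. The coboundary depends on both the past and the future, and this matters. For one-sided sequences and $p\ge2d$, we prove that $\gamma>1/2$ gives the bound $O(n^{-d/2})$, together with Gaussian asymptotics on all boxes whose size tends to infinity (Theorem \ref{T3}). So one-sided and two-sided sequences have different critical exponents for local estimates.

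Here is a simple example. Let
\[
X_k=F\Big(\sum_{i\in\Z}a_i\varepsilon_{k-i}\Big)-\E F\Big(\sum_{i\in\Z}a_i\varepsilon_{k-i}\Big),
\]
where the $\varepsilon_i$ are random vectors in $\Lp^p$, $|a_i|=O(|i|^{-a})$ with $a>1$, and $F$ is H\"older of order $\beta\in(0,1]$. Burkholder's inequality gives $\tilde\delta_p(n)=O(n^{-\beta(a-1/2)})$. Our condition therefore reads
\[
a>\frac12+\frac{\gamma_c(p,d)}{\beta}\,.
\]
For a Lipschitz function with values in the plane, $a>3/2$ and a second moment suffice. The innovations may be discrete.

The idea of the proof is as follows. Cutting the memory at a distance slightly below $n$ changes $S_n$ by a nonnegligible amount with probability about $n^{p(1-\gamma)}$. To discard this event one would need $\gamma>1+d/(2p)$. However, the same bound holds simultaneously for about $n$ translates of the summation window. The translated sums move like a random walk, and in dimension at least two such a walk spends very little time in a given ball. Averaging over the translates gains almost a factor $n$, which leads to \eqref{crit}.

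Throughout, $a\ll b$ means $a\le Cb$ for a constant $C$ that does not depend on the running parameters. Intervals of indices are intervals of integers, and $\hat h(t)=\int h(y)e^{-it\cdot y}dy$.

\section{Main results}

Our assumption is that, for some $p\in[2,\infty)$ and $\gamma>0$,
\begin{equation}\label{H}
X_0\in\Lp^p,\qquad \E X_0=0,\qquad \tilde\delta_p(n)\ll n^{-\gamma}.
\end{equation}
If $\gamma>1/2$, then $S_n/\sqrt n$ converges in law to some $\mathcal N(0,\Sigma)$, see Lemma \ref{Lclt}. When $\Sigma$ is invertible, $\varphi$ denotes the density of this law.

If $\gamma>1$, the total effect of resampling one coordinate,
\[
D=\sum_{k\in\Z}\big(X_k-X_k^{\{0\}}\big),
\]
is well defined in $\Lp^p$. Let $\Gamma$ be the closed subgroup of $\R^d$ generated by the support of the law of $D$, and let
\[
H=\{t\in\R^d:\ e^{it\cdot y}=1\text{ for all }y\in\Gamma\}=\{t\in\R^d:\ \E e^{it\cdot D}=1\}.
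\]
When $H$ is discrete, $\R^d/\Gamma$ is compact. We then normalize the Haar measure $\lambda_\Gamma$ of $\Gamma$ so that the mass of a large ball is equivalent to its volume, and we put
\[
\bar h(z)=\int_\Gamma h(z+y)\,\lambda_\Gamma(dy).
\]

\begin{Theorem}\label{T1}
Let $d\ge2$. Assume that \eqref{H} holds with $\gamma>\gamma_c(p,d)$ and that $\Sigma$ is invertible. Then $H$ is discrete and, for every continuous function $h$ with compact support,
\begin{equation}\label{llt}
\sup_{x\in\R^d}\Big|n^{d/2}\,\E h(S_n-x)-\varphi\Big(\frac x{\sqrt n}\Big)\E\bar h(S_n-x)\Big|\longrightarrow0 .
\end{equation}
More generally, let $a_n=o(n)$, and let $Y_n$ be a function of $(\varepsilon_i)_{i\notin(a_n,n-a_n]}$ with $|Y_n|\le1$. Then \eqref{llt} remains true with the factor $Y_n$ inside both expectations.
\end{Theorem}

If $\Gamma=\R^d$, then $\bar h=\int h$, and \eqref{llt} is the conclusion of Stone's theorem. If $X_0\in b+\Z^d$ and $\Gamma=\Z^d$, then \eqref{llt} says that $n^{d/2}\P(S_n=x)-\varphi(x/\sqrt n)\to0$ uniformly in $x\in nb+\Z^d$. In all cases \eqref{llt} implies
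\begin{equation}\label{conc}
\sup_{x\in\R^d}\P(|S_n-x|\le1)\ll n^{-d/2}.
\end{equation}
Theorem \ref{T1} also holds for $d=1$ and $\gamma>1$, as one sees by adjoining an independent iid Gaussian coordinate.

\begin{remark}\rm
The condition $\Gamma=\R^d$ is the usual nonarithmeticity condition. Indeed, let $\gamma>1$ and let $\theta$ be the shift. Then $t\in H$ if and only if $e^{it\cdot X_1}=e^{ic}\,u\circ\theta/u$ for some real $c$ and some measurable $u$ with $|u|=1$.

If such a $u$ exists, then $\exp\big(it\cdot\sum_{|k|\le n}(X_k-X_k^{\{0\}})\big)$ telescopes and tends to $1$ in probability, so $t\in H$. Conversely, put
\[
G_k=\sum_{j>k}\big(X_j-X_j^{(-\infty,k]}\big)+\sum_{j\le k}\big(X_j^{\Z}-X_j^{(-\infty,k]}\big).
\]
Then $X_1-X_1^\Z+G_1-G_0$ has the law of $D$. So, for $t\in H$, the Hilbert--Schmidt operator with kernel $e^{-it\cdot G_0(\varepsilon,\varepsilon')}$ commutes with the unitary operator $v\mapsto e^{-it\cdot X_1}v\circ\theta$. The latter therefore has an eigenfunction, whose modulus is constant by ergodicity.
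\end{remark}

The exponent in Theorem \ref{T1} cannot be lowered.

\begin{Theorem}\label{T2}
Let $d\ge2$, $p\ge2$ and $\gamma<\gamma_c(p,d)$. There is a sequence \eqref{seq} that satisfies \eqref{H}, has $\Sigma=\mathrm{Id}$, and is such that
\[
\limsup_{n\to\infty}\ n^{d/2}\sup_{x\in\R^d}\P(|S_n-x|\le1)=\infty .
\]
It has the form $X_k=\xi_k+g_k-g_{k-1}$, where the $\xi_k$ are iid standard Gaussian vectors and $(\xi_k,g_k)$ is stationary.
\end{Theorem}

For one-sided sequences much slower decay is allowed. The series defining $D$ may then diverge, and the next statement involves no arithmetic notion.

\begin{Theorem}\label{T3}
Let $d\ge1$ and let $(X_k)$ be one-sided. Assume that \eqref{H} holds with $p>d$ and $\gamma>\max(1/2,d/p)$, and that $\Sigma$ is invertible. Then \eqref{conc} holds. Moreover, whenever $L_n\to\infty$ and $L_n=o(\sqrt n)$,
\begin{equation}\label{box}
\sup_{x\in\R^d}\Big|\frac{n^{d/2}}{L_n^d}\,\P\big(S_n\in x+[0,L_n)^d\big)-\varphi\Big(\frac x{\sqrt n}\Big)\Big|\longrightarrow0 .
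\end{equation}
\end{Theorem}

\begin{remark}\rm
For $p\ge2d$ the condition of Theorem \ref{T3} is $\gamma>1/2$, and it is optimal. Indeed, the Gaussian sequence $X_k=\sum_{i\ge1}\varepsilon_{k-i}/i$ has $\tilde\delta_p(n)\ll n^{-1/2}$, while $\E|S_n|^2/n\to\infty$. We do not settle the case $\gamma=\gamma_c(p,d)$. Nor do we find the best exponent in Theorem \ref{T3} for $p<2d$, or in \eqref{llt} for real or one-sided sequences.
\end{remark}

\section{Applications}

We go through the three families of models studied in \cite{CDM}. In this section $v$ is a centered observable with values in $\R^d$, $d\ge2$, and $\Sigma$ is assumed to be invertible. We call $v$ \emph{$\gamma$-logarithmic} if $|v(x)-v(y)|\ll|\log\dist(x,y)|^{-\gamma}$ for $\dist(x,y)\le1/2$.

\subsection{Contracting iterated random functions}

Let $W_n=F(\varepsilon_n,W_{n-1})$ be a stationary Markov chain on a compact metric space, and let $W_{n,x}$ be the chain started at $x$. Assume that
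\[
\sup_{x,y}\E\dist(W_{n,x},W_{n,y})\ll\rho^n\quad\text{for some }\rho<1 .
\]
The chain need not be irreducible.

\begin{Proposition}
Let $v$ be $\gamma$-logarithmic and $X_k=v(W_k)$. If $\gamma>1$, then \eqref{llt} holds. If $\gamma>1/2$, then \eqref{conc} and \eqref{box} hold.
\end{Proposition}

\pf Distinguish whether $\dist(W_{n,x},W_{n,y})$ exceeds $\rho^{n/2}$ or not. This gives $\|X_n-\E(X_n|\varepsilon_1,\dots,\varepsilon_n)\|_p\ll n^{-\gamma}$ for every finite $p$. Hence the stationary extension of $(X_k)$ to $k\in\Z$ is a one-sided sequence \eqref{seq}, and it satisfies \eqref{H} for every $p$. It remains to take $p$ large. \fin

\subsection{Dilating endomorphisms of the torus}

Let $T$ be the endomorphism of a torus induced by an integer matrix whose eigenvalues all lie outside the closed unit disc. Let $\omega_{p,v}$ be the $\Lp^p$-modulus of continuity of $v\in\Lp^p$. It is shown in \cite[Section 3.2]{CDM} that, under the Haar measure, $(v\circ T^k)$ has the law of a one-sided sequence with $\tilde\delta_p(n)\ll\omega_{p,v}(C\rho^n)$, for some $C>0$ and $\rho<1$. This gives the next result, in which $v$ may be unbounded and nowhere continuous.

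\begin{Proposition}
Assume that $\omega_{p,v}(2^{-n})\ll n^{-\gamma}$ for some $p\ge2$. If $\gamma>\gamma_c(p,d)$, then \eqref{llt} holds. If $p\ge2d$ and $\gamma>1/2$, then \eqref{conc} and \eqref{box} hold.
\end{Proposition}

\subsection{Piecewise affine maps and baker's maps}

Divide $[0,1]$, up to a null set, into at least two and at most countably many intervals $I_k$. Let $s_k$ be an affine map of $[0,1]$ onto $\bar I_k$. Define $T(x,y)=(s_k^{-1}x,s_ky)$ for $x\in I_k$. The first coordinate of $T$ is the map considered in \cite[Section 3.3]{CDM}. Under the Lebesgue measure $\lambda$, $T$ is the two-sided shift on iid digits. Two points whose digits agree for $|i|<n$ are exponentially close. A $\gamma$-logarithmic observable therefore satisfies \eqref{H} for all $p$, and Theorem \ref{T1} gives the following.

\begin{Proposition}
If $v$ is $\gamma$-logarithmic with $\gamma>1$, then \eqref{llt} holds for $X_k=v\circ T^k$. If moreover $\Gamma=\R^d$, then for all cylinders $B,B'$ and all continuous $h$ with compact support,
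\[
n^{d/2}\int_{B\cap T^{-n}B'}h(S_n)\,d\lambda\longrightarrow\varphi(0)\,\lambda(B)\lambda(B')\int h .
\]
\end{Proposition}

\section{Proof of the results}

We start with three lemmas on approximations with finite memory. They assume \eqref{H} with $\gamma>1/2$. Put
\[
X_{k,m}=\E\big(X_k\,\big|\,\varepsilon_i,\ |i-k|<m\big),\qquad S_{n,m}=X_{1,m}+\cdots+X_{n,m}.
\]
By Jensen's inequality, $\|X_k-X_{k,m}\|_p\le\tilde\delta_p(m)$. Consequently
\begin{equation}\label{basic}
\begin{aligned}
\|X_k-X_k^J\|_p&\le2\tilde\delta_p(\dist(k,J))&&\text{for }k\notin J,\\
\|X_k^\Z-X_k^J\|_p&\le2\tilde\delta_p(\dist(k,J^c))&&\text{for }k\in J.
\end{aligned}
\end{equation}
Conditioning on $(\varepsilon_i,\varepsilon_i')_{|i-k|<m}$ shows that \eqref{basic} also holds for $X_{k,m}$. The first lemma is classical.

\begin{Lemma}\label{Lclt}
The sequence $S_n/\sqrt n$ converges in law to a centered Gaussian vector. Uniformly in $m$ and $n$,
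\[
\Big\|\max_{k\le n}|S_k-S_{k,m}|\Big\|_2\ll\sqrt n\,m^{1/2-\gamma},\qquad\Big\|\max_{k\le n}|S_{k,m}|\Big\|_2\ll\sqrt n .
\]
\end{Lemma}

\pf The variables $X_{k,2m}-X_{k,m}$ are centered, and they are independent when $k$ runs through a residue class modulo $4m$. Doob's inequality in each class gives $\|\max_{k\le n}|S_{k,2m}-S_{k,m}|\|_2\ll\sqrt{nm}\,m^{-\gamma}$. Summing over $m,2m,4m,\dots$ gives the first bound. The second follows, because the $X_{k,1}$ are iid. The convergence follows from the first bound and the central limit theorem for finitely dependent sequences. \fin

For $1\le w\le m$, set
\[
D_{w,m}=\sum_k\big(X_{k,m}-X_{k,m}^{[1,w]}\big),\qquad\chi_{w,m}(t)=\E e^{it\cdot D_{w,m}}.
\]
For a finite nonempty interval $I$, let $\cE_I=\sigma(\varepsilon_i,\ i\notin I)$. In the next two lemmas,
\begin{equation}\label{Z}
Z=Z'+\sum_{k\in I'}X_{k,m},
\end{equation}
where $I'\supset I$ is finite and $Z'$ is $\cE_I$-measurable. As in \cite{BLW,J16}, we create independence by conditioning on the coordinates that separate blocks.

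\begin{Lemma}\label{Lprod}
For $1\le w\le m$ we have $\chi_{w,m}(t)\in[0,1]$ and
\[
\big|\E(e^{it\cdot Z}|\cE_I)\big|\le\exp\Big(-\frac12\Big\lfloor\frac{|I|}{5m}\Big\rfloor\big(1-\chi_{w,m}(t)\big)\Big).
\]
\end{Lemma}

\pf Choose $q=\lfloor|I|/(5m)\rfloor$ disjoint intervals $I_j\subset I$ of length $w+4m$. Let $J_j$ consist of the $w$ middle points of $I_j$, and let $Z_j$ be the sum of the $X_{k,m}$ with $\dist(k,J_j)<m$. Then $Z_j$ is a function of $(\varepsilon_i)_{i\in I_j}$, and $Z-\sum_jZ_j$ does not depend on the coordinates in $\bigcup_jJ_j$. Integrating these coordinates first, we obtain
\[
\big|\E(e^{it\cdot Z}|\cE_I)\big|\le\prod_{j=1}^q\E\big|\E(e^{it\cdot Z_j}|\cE_{J_j})\big| .
\]
Since $\E|\E(e^{it\cdot Z_j}|\cE_{J_j})|^2=\chi_{w,m}(t)$, the product is at most $\chi_{w,m}(t)^{q/2}$. \fin

\begin{Lemma}\label{Lchar}
Assume that $\Sigma$ is invertible. There is an integer $m_0$ such that the following holds for $m\ge m_0$, uniformly in $m$, $I$, $Z$ and $y\in\R^d$.

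\noindent{\rm(a)} There is $c>0$ such that $|\E(e^{it\cdot Z}|\cE_I)|\le e^{-c|I||t|^2}$ for $|I|\ge5m$ and $|t|\le m^{-1/2}$. For $r\ge\sqrt m$,
\begin{equation}\label{Ca}
\P(|Z-y|\le r\,|\,\cE_I)\ll(r^2/|I|)^{d/2}.
\end{equation}
{\rm(b)} Let $\gamma>1$. Then $H$ is discrete. For every $T$ there are $c,C>0$ such that, for $5m\le|I|\le m^\gamma$ and $|t|\le T$,
\begin{equation}\label{Fb}
\big|\E(e^{it\cdot Z}|\cE_I)\big|\le C\exp\Big(-c|I|\min\big(m^{-1},\dist(t,H)^2\big)\Big).
\end{equation}
For the same intervals $I$ and for $r\ge1$,
\begin{equation}\label{Cb}
\P(|Z-y|\le r\,|\,\cE_I)\ll r^d\big(|I|^{-d/2}+e^{-c|I|/m}\big).
\end{equation}
\end{Lemma}

\pf Suppose that $\zeta_j$ converges in law to $\mathcal N(0,2\Sigma)$. Then there is $c>0$ such that, for large $j$,
\begin{equation}\label{cos}
\E\big(1-\cos(s\cdot\zeta_j)\big)\ge c|s|^2\quad\text{for all }|s|\le1 .
\end{equation}
Indeed, $1-\cos(s\cdot z)\ge(s\cdot z)^2(1-|z|)_+/3$, and the matrices $\E(\zeta_j\zeta_j^{\top}(1-|\zeta_j|)_+)$ have a positive definite limit.

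(a) By \eqref{basic} and Lemma \ref{Lclt}, $\|D_{m,m}-(S_m-S_m^\Z)\|_2=o(\sqrt m)$. So \eqref{cos} gives $1-\chi_{m,m}(t)\ge cm|t|^2$ for $|t|\le m^{-1/2}$ and large $m$. The first claim now follows from Lemma \ref{Lprod}. Esseen's inequality \cite{Es} states that, for any random vector $\zeta$,
\begin{equation}\label{ess}
\sup_y\P(|\zeta-y|\le r)\le C_d\,r^d\int_{|t|\le1/r}|\E e^{it\cdot\zeta}|\,dt .
\end{equation}
Applied with the coordinates outside $I$ fixed, it gives \eqref{Ca} for $|I|\ge5m$. For $|I|<5m$, \eqref{Ca} is trivial.

(b) Let $D_w=\sum_k(X_k-X_k^{[1,w]})$ and $\chi_w(t)=\E e^{it\cdot D_w}$. The function $\chi_w$ is real, because $D_w$ is symmetric. Resampling the coordinates one at a time writes $D_w$ as a sum of $w$ variables distributed as $D$. Thus $D_w\in\Gamma$ almost surely, and $\chi_w$ is $H$-periodic. By \eqref{basic}, $\|D_w-(S_w-S_w^\Z)\|_2\ll1$. Write $s=\dist(t,H)$. Increasing $m_0$ if necessary, we get from \eqref{cos} that $1-\chi_w(t)\ge cw|t|^2$ for $w\ge m_0$ and $|t|\le w^{-1/2}$. Hence $H$ is discrete and, by periodicity,
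\[
1-\chi_w(t)\ge cws^2\quad\text{for }w\ge m_0\text{ and }s\le w^{-1/2}.
\]
Let $|t|\le T$. If $s\le m_0^{-1/2}$, take $w=\min(m,\lfloor s^{-2}\rfloor)$. Otherwise take $w=1$, and note that $1-\chi_1$ is continuous and positive outside $H$. In both cases $1-\chi_w(t)\ge c\min(1,ms^2)$, with $c$ depending on $T$. Next,
\[
\|D_w-D_{w,m}\|_2\ll m\,\tilde\delta_p(m)+\sum_{j\ge m}\tilde\delta_p(j)\ll m^{1-\gamma}.
\]
Therefore $1-\chi_{w,m}(t)\ge c\min(1,ms^2)-CTm^{1-\gamma}$. Since $|I|m^{-\gamma}\le1$, Lemma \ref{Lprod} gives \eqref{Fb}. Finally, \eqref{ess} gives \eqref{Cb} for $r=1$, and a covering by unit balls gives it for $r\ge1$. \fin

In \eqref{Ca} and \eqref{Cb}, both $y$ and $r$ may be $\cE_I$-measurable.

\subsection{Proof of Theorem \ref{T1}}

The assumption on $\gamma$ says that $p(\gamma-1)+1-d/2>0$. As $p\ge2$, it implies $p(\gamma-1/2)>d/2$. Choose first an integer $j_0\ge1$, then an integer $K>j_0$, such that
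\begin{equation}\label{jK}
j_0\Big(p\Big(\gamma-\frac12\Big)-\frac d2\Big)>p,\qquad\frac{j_0+1+p\gamma}{K}<p(\gamma-1)+1-\frac d2 .
\end{equation}
Set
\begin{equation}\label{AmN}
A=\lfloor(n/4)^{1/K}\rfloor,\qquad m=A^{K-1},\qquad N=A^K .
\end{equation}
Since $d\ge2$, \eqref{jK} gives $\gamma(1-1/K)>1$. Thus $nm^{-\gamma}\to0$, while $n/m$ grows like a power of $n$. In particular $\Delta=S_n-S_{n,m}$ tends to $0$ in $\Lp^2$. By \eqref{Cb},
\begin{equation}\label{concm}
\sup_y\P(|S_{n,m}-y|\le1)\ll n^{-d/2}.
\end{equation}
We may assume that $a_n$ is an integer and that $a_n\ge m$. Let $J=(a_n,n-a_n]$.

\medskip\noindent\emph{Step 1: the sum with finite memory.} We prove that, uniformly in $x$,
\begin{equation}\label{step1}
n^{d/2}\,\E\big(Y_nh(S_{n,m}-x)\big)=\varphi(x/\sqrt n)\,\E\big(Y_n\bar h(S_n-x)\big)+o(1).
\end{equation}
Let $\|h\|_*=\sup_y(1+|y|)^{d+1}|h(y)|$. Both terms in \eqref{step1} are $\ll\|h\|_*$. This follows from \eqref{concm} and from the fact that $\lambda_\Gamma$ is uniformly bounded on unit balls. A continuous function with compact support is a limit, for $\|\cdot\|_*$, of Schwartz functions with compactly supported Fourier transform. So we may assume that $h$ is such a function.

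Fix $\tau\in H$ and $s\in\R^d$. The series $\sum_{k\in\Z}(X_k-X_k^J)$ belongs to $\Gamma$ almost surely. By \eqref{basic}, it differs from $S_n-S_n^J$ by $O(a_n^{1-\gamma})$ in $\Lp^2$. Hence
\[
\E\big|e^{i\tau\cdot S_n}-e^{i\tau\cdot S_n^J}\big|\to0 .
\]
The sum $T_n=\sum_{2a_n<k\le n-2a_n}X_{k,m}$ is a function of $(\varepsilon_i)_{i\in J}$. It is therefore independent of $(Y_n,S_n^J)$. Moreover $\|S_{n,m}-T_n\|_2=o(\sqrt n)$ by Lemma \ref{Lclt}. It follows that
\begin{equation}\label{point}
\E\big(Y_ne^{i(\tau+s/\sqrt n)\cdot S_{n,m}}\big)=\E\big(Y_ne^{i\tau\cdot S_n}\big)\,e^{-s\cdot\Sigma s/2}+o(1).
\end{equation}

By Fourier inversion, the left side of \eqref{step1} equals
\[
\frac{n^{d/2}}{(2\pi)^d}\int\hat h(t)\,e^{-it\cdot x}\,\E\big(Y_ne^{it\cdot S_{n,m}}\big)\,dt .
\]
We apply \eqref{Fb} with $I=J$. The region $\dist(t,H)>m^{-1/2}$ contributes $O(n^{d/2}e^{-cn/m})=o(1)$. What remains is a bounded number of balls, centered at points $\tau\in H$. In each of them put $t=\tau+s/\sqrt n$. The integrand is then $\ll e^{-c|s|^2}$. By \eqref{point} and dominated convergence, the left side of \eqref{step1} is, uniformly in $x$,
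\[
\varphi(x/\sqrt n)\sum_{\tau\in H}\hat h(\tau)\,\E\big(Y_ne^{i\tau\cdot(S_n-x)}\big)+o(1).
\]
The Poisson formula $\bar h(z)=\sum_{\tau\in H}\hat h(\tau)e^{i\tau\cdot z}$ gives \eqref{step1}.

\medskip\noindent\emph{Step 2: restoring the memory.} We prove that, for every fixed $\rho\ge1$,
\begin{equation}\label{step2}
\sup_x\P\big(\rho|\Delta|\ge1,\ |S_{n,m}-x|\le\rho|\Delta|\big)=o(n^{-d/2}).
\end{equation}
For $0\le k<N$, let $V_k=S_{n+k,m}-S_{k,m}$ and $\Delta_k=S_{n+k}-S_k-V_k$. Each pair $(V_k,\Delta_k)$ has the law of $(S_{n,m},\Delta)$. All the $\rho|\Delta_k|$ are bounded by the single variable
\[
R=\rho\sum_{i=1}^{2n}|X_i-X_{i,m}|,\qquad\text{and}\qquad\E(R^2\mathbf 1_{R\ge1})\le\E R^p\ll(nm^{-\gamma})^p .
\]
We average over $k$ and apply the occupation inequality of the appendix (Proposition \ref{Pocc}). The probability in \eqref{step2} is at most
\[
\frac1N\sum_{k=0}^{N-1}\P(R\ge1,\ |V_k-x|\le R)\ll\frac{A^{j_0+1}}{N}(nm^{-\gamma})^p+o(n^{-d/2}).
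\]
The first term on the right has order $n^{(j_0+1+p\gamma)/K-1-p(\gamma-1)}$. This is $o(n^{-d/2})$ by \eqref{jK}, which proves \eqref{step2}.

To conclude, let $h$ be continuous and supported in $\{|y|\le\rho_0\}$, where $\rho_0\ge1$. Let $\omega_h$ be its modulus of continuity. For $\eta\in(0,1)$ and $\rho=1+\rho_0/\eta$, we distinguish whether $|\Delta|\le\eta$ or not, and find
\begin{multline*}
|h(S_n-x)-h(S_{n,m}-x)|\\
\le\omega_h(\eta)\,\mathbf 1_{\{|S_{n,m}-x|\le\rho_0+1\}}+2\|h\|_\infty\mathbf 1_{\{\rho|\Delta|\ge1,\ |S_{n,m}-x|\le\rho|\Delta|\}} .
\end{multline*}
By \eqref{concm} and \eqref{step2}, the expectation of the left side is at most $(C\omega_h(\eta)+o(1))n^{-d/2}$, uniformly in $x$. Letting $\eta\to0$ and using \eqref{step1} proves the theorem. \fin

\subsection{Proof of Theorem \ref{T2}}

We may assume that $\gamma>1/2$. Let $\varepsilon_k=(\xi_k,u_k)$, where $\xi_k$ is standard Gaussian in $\R^d$ and $u_k$ is independent of $\xi_k$ and uniform on $[0,1]$. Fix $a\in(0,1/2)$ such that
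\begin{equation}\label{a}
a\Big(1+\frac{d-2}p\Big)<\gamma_c(p,d)-\gamma .
\end{equation}
Coboundaries built from a moving window are also used for the lower bounds in \cite{J26}. Ours foresees that the window sum will pass near the origin, and slowly moves it onto the origin. In the plane, we move a point that the window sum visits unusually often, in the spirit of Erd\H os and Taylor \cite{ET}. We first work at one scale.

\begin{Lemma}\label{Lone}
Let $G\ge1$. For all large $n$ there is a sequence $(g_k)$ of the form \eqref{seq} such that $g_0$ depends only on $(\varepsilon_i)_{|i|\le5n}$ and
\begin{gather}
|g_0|\le n^a,\quad|g_1-g_0|\le2n^{a-1},\quad\|g_1-g_0\|_p\le n^{-\gamma},\quad\P(g_0\ne0)\le1/G,\label{g1}\\
\P\big(|\xi_1+\cdots+\xi_n+g_n-g_0|\le2\big)\ge Gn^{-d/2}.\label{g2}
\end{gather}
\end{Lemma}

\pf In this proof $c$ and $C$ depend only on $d$, and $n$ is large. Put
\[
r=\lfloor n^a\rfloor,\qquad V_k=\sum_{k-n<i\le k}\xi_i,\qquad L_k=\#\{0\le i\le r:\ |V_{k+i}-V_k|\le1\}.
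\]
Let $M=1$ if $d\ge3$. If $d=2$, let $M=G'\log n$, where the constant $G'$ is chosen at the end. Let $q=\P(L_0\ge M)$.

We claim that $\liminf_nq>0$. For $d\ge3$ we have $q=1$. For $d=2$, $(V_i-V_0)_{0\le i\le r}$ is a planar Gaussian random walk. From any point of the unit disc, its probability of being in that disc $i$ steps later lies between $c/i$ and $C/i$. Hence, for each fixed integer $s\ge1$ and large $n$,
\[
(c\log r)^s\le\E\binom{L_0-1}{s}\le(C\log r)^s .
\]
So $\E L_0^s\ge s!\,(c\log r)^s$ and $\E L_0^{2s}=O((\log r)^{2s})$. By the Paley--Zygmund inequality, $\P(L_0\ge(s!/2)^{1/s}c\log r)$ is bounded away from $0$. Taking $s$ large proves the claim.

Let $\vartheta=c_0/(qr^2\log n)$, where $c_0>0$ is small. Call the time $k$ \emph{marked} if
\[
|V_k|\le r,\qquad L_k\ge M,\qquad u_k\le\vartheta .
\]
Call it \emph{isolated} if it is the only marked time in $[k-3n,k+3n]$. Let $\pi=\P(0\text{ is marked})$. The variable $L_0$ depends only on the $\xi_i$ with $i\in(0,r]\cup(-n,-n+r]$. Given these, $V_0$ is Gaussian with covariance $(n-r)\mathrm{Id}$. Its conditional mean has norm at most $\sqrt n$ with probability tending to $1$. Therefore
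\begin{equation}\label{pi}
c\,\vartheta q\,r^dn^{-d/2}\le\pi\le C\vartheta q\,r^dn^{-d/2}.
\end{equation}

We now bound the probability that $0$ and $k$ are both marked, for $0<k\le3n$. If $k\le10r$ or $|k-n|\le10r$, we use the bound $\vartheta\pi$. These values of $k$ contribute $O(r\vartheta\pi)=o(\pi)$ in total. For the other values, $L_0$ and $L_k$ depend on disjoint sets of $2r$ variables each. Given these $4r$ variables, each coordinate of $V_0$ has variance at least $n/2$. Given also all the $\xi_i$ with $i\le0$, each coordinate of $V_k$ has variance at least $\min(k,n)/2$. Since $d\ge2$,
\[
\P(0\text{ and }k\text{ are marked})\le C\vartheta^2q^2\,\frac{r^d}{n^{d/2}}\,\frac{r^2}{\min(k,n)}\le\frac{Cc_0\,\pi}{\min(k,n)\log n}\,.
\]
We sum over $k$ and use stationarity for negative $k$. If $c_0$ is small enough, depending only on $d$, we obtain $\P(0\text{ is isolated})\ge\pi/2$.

Define
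\[
g_i=-\sum_{k\text{ isolated}}V_k\,\Big(1-\frac{2|i-k|}n\Big)_+ .
\]
Two isolated times are more than $3n$ apart. This gives the first two bounds in \eqref{g1}, and the range of dependence is clear. Both $g_0$ and $g_1$ vanish unless $[-n,n]$ contains a marked time. By \eqref{pi}, the probability of this event is at most $Cr^{d-2}n^{1-d/2}/\log n$, which tends to $0$. By \eqref{a},
\[
\|g_1-g_0\|_p\le Cn^{a-1}\big(r^{d-2}n^{1-d/2}\big)^{1/p}\le n^{-\gamma}.
\]
This proves \eqref{g1}.

Suppose that $0\le i\le r$, that $n-i$ is isolated, and that $|V_n-V_{n-i}|\le1$. Then $g_0=0$ and $g_n=-(1-2i/n)V_{n-i}$, so that $|V_n+g_n-g_0|\le1+2r^2/n\le2$. These events are disjoint for different $i$. By stationarity and \eqref{pi},
\[
\P(|V_n+g_n-g_0|\le2)\ge\E\big(L_0\mathbf 1_{\{0\text{ is isolated}\}}\big)\ge\frac{M\pi}2\ge c\,\frac{Mr^{d-2}}{\log n}\,n^{-d/2}.
\]
For $d\ge3$ this gives \eqref{g2} when $n$ is large. For $d=2$ it does so with $G'=G/c$. \fin

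We now choose integers $n_j$ and sequences $g^{(j)}$, $j\ge1$, by induction, starting from $n_0=1$. Let $b_j=3+2\sum_{1\le i<j}n_i^a$. Apply Lemma \ref{Lone} with $G=2^jb_j^d$, and with $n=n_j$ so large that $n_j\ge2n_{j-1}$ and $2n_{j-1}n_j^{a-1}\le2^{-j}$.

By the Borel--Cantelli lemma, $g_k=\sum_jg_k^{(j)}$ is almost surely a finite sum. Put $X_k=\xi_k+g_k-g_{k-1}$. The series $\sum_j(g_k^{(j)}-g_{k-1}^{(j)})$ has centered terms and converges in $\Lp^p$. Moreover
\[
\tilde\delta_p(k)\le2\sum_{j\,:\,7n_j>k}n_j^{-\gamma}\ll k^{-\gamma}.
\]
So \eqref{H} holds. Since $g_n-g_0$ is tight, $\Sigma=\mathrm{Id}$.

Take $n=n_j$. The scales $i<j$ contribute at most $b_j-3$ to $|g_n-g_0|$, and the scales $i>j$ contribute at most $1$. Hence $\P(|S_n|\le b_j)\ge2^jb_j^d\,n^{-d/2}$ by \eqref{g2}. The ball of radius $b_j$ is covered by $Cb_j^d$ unit balls. One of them thus has probability at least $2^jn^{-d/2}/C$. \fin

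\subsection{Proof of Theorem \ref{T3}}

Reversing time if necessary, we assume that $X_k$ is a function of $(\varepsilon_i)_{i\le k}$. Since $d<p$, we may also assume that $\gamma<1$. Fix $\eta>0$ such that
\begin{equation}\label{eta}
(d+2)\eta<2\gamma-1,\qquad p(\gamma-\eta)>d .
\end{equation}
As in the inductive proofs of the Berry--Esseen theorem (see \cite{Bo}), we shall bound the unknown constant by a small multiple of itself. Let $r_0$ be a large power of $2$, and put
\[
M_n=1+\max_{k\le n}\ \sup_x\ k^{d/2}r_0^{-d}\,\P(|S_k-x|\le r_0).
\]
Until $r_0$ is fixed, no implied constant depends on it. By covering,
\begin{equation}\label{Mn}
\P(|S_k-x|\le r)\ll M_nr^dn^{-d/2}\quad\text{for }r\ge r_0,\ \ n/2\le k\le n .
\end{equation}

For a function $v$, write $v_r(y)=r^{-d}v(y/r)$. We use the following fact several times. If a measure gives mass at most $\alpha r^d$ to every ball of radius $r$, then the integral of any translate of $|v_r|$ is $\ll\alpha\|v\|_*$.

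Fix a real Schwartz function $\phi$ such that $\hat\phi(t)=1$ for $|t|\le1/2$ and $\hat\phi(t)=0$ for $|t|\ge1$. Let $\psi=\phi-\phi_2$. Then $\psi_r=\phi_r-\phi_{2r}$, and the Fourier transform of $\psi_r$ is supported in $1/(4r)\le|t|\le1/r$. In Steps 1 and 2 we prove that, for all integers $r\ge r_0$ with $r^{1+\eta}\le\sqrt n$,
\begin{equation}\label{LP}
\sup_x|\E\psi_r(S_n-x)|\ll M_nr^{-\eta}n^{-d/2}.
\end{equation}

\medskip\noindent\emph{Step 1: detaching the last terms.} Let $m=r^2$, $\ell=\lceil r^{2+\eta}\rceil$ and $\ell_j=2^j\ell$. If $r_0$ is large, then $m\ge m_0$ and $6m\le\ell\le n/2$. Let $j_*$ be the largest integer with $\ell_{j_*}\le n/2$. For $0\le j\le j_*$, let $\E_j$ be the conditional expectation given $\mathcal G_j=\sigma(\varepsilon_i,\ i>n-\ell_j)$, and let $W_j=S_n-S_{n-\ell_j}$. Let $\E_{j_*+1}$ be the identity. Since the sequence is one-sided, $S_{n-\ell_j}$ is independent of $\mathcal G_j$. Put
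\[
\widetilde W=\E_0(S_{n,m}-S_{n-\ell,m}),\qquad\widetilde S=S_{n-\ell}+\widetilde W,\qquad\Delta=S_n-\widetilde S=W_0-\widetilde W .
\]
We have $\|\E_0\Delta\|_p\ll\ell m^{-\gamma}$. Using $\gamma<1$, we also have, for $0\le i\le j\le j_*$,
\[
\|\E_{j+1}W_i-\E_jW_i\|_p\le\|W_i-\E_jW_i\|_p\le\sum_{k=0}^{\ell_i-1}\tilde\delta_p(\ell_j-k)\ll\ell_i\ell_j^{-\gamma}\le\ell m^{-\gamma}2^{i-\gamma j}.
\]
Define $B_0=\{|\E_0\Delta|>r^{1-\eta}\}$ and, for $0\le j\le j_*$,
\[
B_{j+1}=\bigcup_{i=0}^j\big\{|\E_{j+1}W_i-\E_jW_i|>r^{1-\eta}2^{i-\eta j}\big\}.
\]
Let $B$ be the union of all these events. Outside $B$ we have $|\Delta|\ll r^{1-\eta}$. By \eqref{eta}, $\ell m^{-\gamma}r^{\eta-1}\ll r^{-\eta}$. Markov's inequality therefore gives
\begin{equation}\label{Bj}
\P(B_j)\ll(j+1)\,r^{-\eta}\,2^{-jp(\gamma-\eta)} .
\end{equation}

Let $B_j'$ be the event that $j$ is the largest index for which $B_j$ occurs. Let $F_x$ be the event that $|S_n-x|\le r$ or $|\widetilde S-x|\le r$. We claim that
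\begin{equation}\label{Bjx}
\P(B_j'\cap F_x)\ll\P(B_j)\,M_n(2^jr)^dn^{-d/2}.
\end{equation}
For $j=j_*+1$ this is trivial, because $2^jr\ge rn/(2\ell)\ge\sqrt n/4$. Let $j\le j_*$. On $B_j'$ we have $|W_i-\E_jW_i|\ll2^ir$ for all $i\le j$. Recall that
\[
S_n=S_{n-\ell_j}+W_j,\qquad\widetilde S=S_{n-\ell_j}+W_j-W_0+\widetilde W .
\]
So, on $B_j'\cap F_x$, the sum $S_{n-\ell_j}$ lies in one of two balls of radius $C2^jr$ whose centers are $\mathcal G_j$-measurable. Since $B_j\in\mathcal G_j$, independence and \eqref{Mn} give \eqref{Bjx}. We sum over $j$, using \eqref{Bj} and $p(\gamma-\eta)>d$, and obtain
\begin{equation}\label{Bx}
\sup_x\P(B\cap F_x)\ll M_nr^{d-\eta}n^{-d/2}.
\end{equation}
Outside $B$,
\[
|\psi_r(S_n-x)-\psi_r(\widetilde S-x)|\ll r^{-\eta-d}(1+|S_n-x|/r)^{-d-1}.
\]
Using \eqref{Mn} outside $B$ and \eqref{Bx} on $B$, we conclude that
\begin{equation}\label{swap}
\sup_x\E|\psi_r(S_n-x)-\psi_r(\widetilde S-x)|\ll M_nr^{-\eta}n^{-d/2}.
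\end{equation}

\medskip\noindent\emph{Step 2: smoothing by the detached terms.} By independence, $\E\psi_r(\widetilde S-x)=\E g(S_{n-\ell}-x)$, where $g(y)=\E\psi_r(y+\widetilde W)$. The variable $\widetilde W$ has the form \eqref{Z} with $I=I'=(n-\ell+m,n]$. By Lemma \ref{Lchar}(a), its characteristic function has modulus at most $e^{-cr^\eta}$ on the support of $\widehat{\psi_r}$. Hence $\|g\|_\infty\ll e^{-cr^\eta}$. Also $\int|y||g(y)|\,dy\ll r+\E|\widetilde W|\ll\ell$. Splitting at $|y|=r\ell$ gives
\[
\int|g|\ll(r\ell)^de^{-cr^\eta}+r^{-1}\ll r^{-\eta}.
\]
Since $g=g*\phi_{r/2}$, \eqref{Mn} yields
\[
|\E g(S_{n-\ell}-x)|\le\Big(\int|g|\Big)\sup_y\E|\phi_{r/2}(S_{n-\ell}-y)|\ll M_nr^{-\eta}n^{-d/2}.
\]
Together with \eqref{swap}, this proves \eqref{LP}.

\medskip\noindent\emph{Step 3: the largest scale.} Let $\rho=\rho(n)$ be the largest power of $2$ with $\rho^{1+\eta}\le\sqrt n$, and now let $m=\rho^2$. By \eqref{eta},
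\[
\E|\phi_\rho(S_n-x)-\phi_\rho(S_{n,m}-x)|\ll n\rho^{-d-1-2\gamma}=o(n^{-d/2}).
\]
By Lemma \ref{Lchar}(a), $|\E e^{it\cdot S_{n,m}}|\le e^{-cn|t|^2}$ on the support of $\widehat{\phi_\rho}$. Since $\rho=o(\sqrt n)$, Fourier inversion, Lemma \ref{Lclt} and dominated convergence give
\[
n^{d/2}\E\phi_\rho(S_n-x)=\varphi(x/\sqrt n)+o(1)\quad\text{uniformly in }x .
\]
We add the bounds \eqref{LP} over the powers of $2$. For every fixed power of two $r\ge r_0$, this gives
\begin{equation}\label{allr}
\sup_x\big|n^{d/2}\E\phi_r(S_n-x)-\varphi(x/\sqrt n)\big|\le CM_nr^{-\eta}+o(1),
\end{equation}
where $C$ depends neither on $r$ nor on $r_0$.

\medskip\noindent\emph{Step 4: conclusion.} Take a nonnegative Schwartz function $v$ such that $v\ge1$ on the unit ball and $\hat v(t)=0$ for $|t|\ge1/2$. Then $v_r=v_r*\phi_r$. For large $n$, \eqref{allr} gives
\[
n^{d/2}r_0^{-d}\,\P(|S_n-x|\le r_0)\le n^{d/2}\E v_{r_0}(S_n-x)\le C+CM_nr_0^{-\eta}.
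\]
Fix $r_0$ so large that $Cr_0^{-\eta}\le1/2$. The sequence $(M_n)$ is finite and nondecreasing, so $M_n\le C'+M_n/2$ for some $C'$ and all $n$. Thus $(M_n)$ is bounded, which proves \eqref{conc}.

Now let $v$ be any Schwartz function with compactly supported Fourier transform. For fixed $r$ and large $n$ we have $v_{L_n}=v_{L_n}*\phi_r$. We use \eqref{allr} and $L_n=o(\sqrt n)$, and then let $r\to\infty$. This gives
\[
\sup_x\Big|n^{d/2}\E v_{L_n}(S_n-x)-\varphi(x/\sqrt n)\int v\Big|\longrightarrow0 .
\]
By \eqref{conc} and approximation for $\|\cdot\|_*$, the same holds for every continuous $v$ with compact support. Bounding the indicator of $[0,1)^d$ above and below by such functions proves \eqref{box}. \fin

\section{Appendix}

\subsection{An occupation inequality for sliding sums}

We keep the assumptions of Theorem \ref{T1} and the notation \eqref{jK}--\eqref{AmN}. The proof below uses only Lemmas \ref{Lclt}--\ref{Lchar}. For $0\le k<N$, let $V_k=S_{n+k,m}-S_{k,m}$. The next result says that $(V_k)$ spends little more than $R^2$ units of time in a ball of radius $R$. The radius may depend on the whole path.

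\begin{Proposition}\label{Pocc}
For every $x\in\R^d$ and every nonnegative random variable $R$,
\[
\frac1N\sum_{k=0}^{N-1}\P\big(R\ge1,\ |V_k-x|\le R\big)\le\frac{A^{j_0+1}}N\,\E\big(R^2\mathbf 1_{R\ge1}\big)+o(n^{-d/2}),
\]
where the last term depends neither on $x$ nor on $R$.
\end{Proposition}

\pf For $0\le j\le K$, a \emph{$j$-block} is an interval $[bA^j,(b+1)A^j)\subset[0,N)$ with $b$ an integer. Let $\Lambda=A^{1/K}$. For $j_0\le j<K$, call a $(j+1)$-block \emph{crowded} if some closed ball of radius $A^{j/2}$ is visited by $(V_k)$ during more than $\Lambda$ of its $j$-blocks. We shall prove that, uniformly over the $(j+1)$-blocks $Q$,
\begin{equation}\label{crowd}
\P(Q\text{ is crowded})=o(A^{-jd/2}).
\end{equation}

\medskip\noindent\emph{The proposition follows from \eqref{crowd}.} Call the time $k$ \emph{exceptional} if, for some $j\in[j_0,K)$, we have $|V_k-x|\le A^{j/2}$ and the $(j+1)$-block containing $k$ is crowded.

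Whether a block is crowded depends only on the differences $V_{k'}-V_k$. For large $n$ these are $\cE_I$-measurable, where $I=(n/2,3n/4]$. Each $V_k$ has the form \eqref{Z} for this interval. So \eqref{Cb} and \eqref{crowd} give, uniformly in $k$ and $x$,
\begin{equation}\label{exc}
\P(k\text{ is exceptional})\ll\sum_{j=j_0}^{K-1}A^{jd/2}n^{-d/2}\,o(A^{-jd/2})=o(n^{-d/2}).
\end{equation}

We count the other visits pathwise. Suppose that $R\ge1$, and let $\mathcal V$ be the set of nonexceptional $k$ with $|V_k-x|\le R$. Let $i$ be the smallest index in $[j_0,K)$ such that $A^i\ge R^2$, and let $i=K$ if there is none. In both cases $A^i\le A^{j_0}R^2$.

Let $i\le j<K$. The ball of center $x$ and radius $R$ is contained in a ball of radius $A^{j/2}$ with the same center. Hence a $(j+1)$-block that meets $\mathcal V$ is not crowded, and at most $\Lambda$ of its $j$-blocks meet $\mathcal V$. There is only one $K$-block. So at most $\Lambda^{K-i}\le A$ of the $i$-blocks meet $\mathcal V$, and
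\[
\#\mathcal V\le A^{i+1}\le A^{j_0+1}R^2 .
\]
Taking expectations and adding \eqref{exc} gives the proposition.

\medskip\noindent\emph{Proof of \eqref{crowd}.} Let $\ell=A^j$, so that $A^{j_0}\le\ell\le m$. Let $U_k=S_{n+k,\ell}-S_{k,\ell}$ and
\[
\Xi=\max_{k,k'\in Q}\big|(V_{k'}-V_k)-(U_{k'}-U_k)\big| .
\]
The variable $\Xi$ is bounded by a sum of $2A\ell$ terms $|X_{i,m}-X_{i,\ell}|$. Thus $\|\Xi\|_p\ll A\ell^{1-\gamma}$. By the first condition in \eqref{jK},
\begin{equation}\label{Xi}
\P(\Xi>\sqrt\ell)\ll A^p\ell^{-p(\gamma-1/2)}=o(\ell^{-d/2}).
\end{equation}

Fix $k\in Q$ and put $b_0=\lfloor k/\ell\rfloor$. For each $b>b_0$ with $[b\ell,(b+1)\ell)\subset Q$, define
\[
E_b=\big\{|U_{k'}-U_k|\le3\sqrt\ell\ \text{ for some }k'\in[b\ell,(b+1)\ell)\big\},
\]
and let $\nu_k=\sum_b\mathbf 1_{E_b}$. Suppose that $Q$ is crowded and that $\Xi\le\sqrt\ell$. If $k$ is the first time in $Q$ at which the relevant ball is visited, then $\nu_k>\Lambda-1$. In view of \eqref{Xi}, it suffices to show that $\P(\nu_k>\Lambda-1)$ decays faster than any power of $n$, uniformly in $k$.

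We reveal the coordinates at both ends of the window together. Put
\[
\mathcal F_b=\sigma\big(\varepsilon_i:\ i\le(b+2)\ell\ \text{ or }\ n/2<i\le n+(b+2)\ell\big).
\]
Then $E_b\in\mathcal F_b$. We claim that, almost surely,
\begin{equation}\label{ret}
\P(E_{b'}|\mathcal F_b)\ll\frac1{b'-b}\quad\text{for }b'>b\ge b_0 .
\end{equation}
We may assume that $b'-b\ge8$. Let
\[
I=\big(n+(b+2)\ell,\ n+(b'-1)\ell\,\big],\qquad W=\max_{b'\ell\le k'<(b'+1)\ell}|U_{k'}-U_{b'\ell}| .
\]
The variable $W$ depends only on the coordinates in $((b'-1)\ell,(b'+2)\ell)$ and in the translate of this interval by $n$. Since $(b'+2)\ell\le N+\ell\le n/2$, it is independent of $\mathcal F_b$ and it is $\cE_I$-measurable. By Lemma \ref{Lclt}, $\E W^2\ll\ell$. Furthermore, $\mathcal F_b\subset\cE_I$, the variable $U_k$ is $\cE_I$-measurable, and $U_{b'\ell}$ has the form \eqref{Z} with memory $\ell$. On $E_{b'}$ we have $|U_{b'\ell}-U_k|\le3\sqrt\ell+W$. So \eqref{Ca} gives
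\[
\P(E_{b'}|\cE_I)\ll\min\Big(1,\Big(\frac{\ell+W^2}{|I|}\Big)^{d/2}\Big)\le\frac{\ell+W^2}{|I|}\,,
\]
where the last inequality uses $d\ge2$. Conditioning on $\mathcal F_b$ proves \eqref{ret}.

By \eqref{ret} and successive conditioning, for every integer $s\ge1$,
\[
\E\binom{\nu_k}s\le\Big(\sum_{i=1}^A\frac Ci\Big)^s\le(C'\log A)^s .
\]
Hence $\P(\nu_k>\Lambda-1)=O\big((\log n)^s\Lambda^{-s}\big)$ for every fixed $s$. Since $\Lambda$ grows like $n^{1/K^2}$, this proves \eqref{crowd}. \fin

\end{document}
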